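\documentclass{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\title{Cusps and flat tops: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\beginpf{\noindent \emph{Proof: }}
\newcommand\eprf{\hfill$\Box$\medskip}
\newcommand\remark{\noindent \emph{Remark: }}
\newcommand\arr{\mathbb{R}}
\newcommand\omu{{\overline{\mu}}}
\newcommand\scrP{{\cal P}}
\newcommand\scrQ{{\cal Q}}
\newcommand\scrW{{\cal W}}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of Dobbs' theorems on ergodic measures with positive finite Lyapunov exponent, for interval maps which may have flat critical points or unbounded derivative. Absolute continuity is equivalent to the entropy formula, to a local lower bound on the density, and to being generated by an induced Markov map. For $C^{1+\epsilon}$ maps it forces $\log|Df|$ to be Lebesgue-integrable on the support. Neither Pesin partitions nor conditional measures are used, and the original hypothesis of piecewise monotonicity is removed.
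\end{abstract}

\section{Introduction}
For interval maps with non-flat critical points, the absolutely continuous invariant measures with positive Lyapunov exponent were characterised through entropy by Ledrappier \cite{Led} and, in the unimodal case with negative Schwarzian derivative, through inducing by Bruin \cite{Bruin}. Dobbs \cite{Dobbs} extended both characterisations to maps with flat critical points and poles. We prove his results by a shorter route, which also allows infinitely many turning points. The main statements are Theorems~\ref{thm:flat} and~\ref{thm:equiv}.

Throughout, $I$ is a non-degenerate compact interval and $|E|$ is the Lebesgue measure of a Borel set $E$. An \emph{acip} is an absolutely continuous invariant probability measure. An invariant probability measure $\mu$ has entropy $h_\mu$ and Lyapunov exponent $\chi_\mu := \int \log|Df|\,d\mu$. To say that $\chi_\mu$ is finite is to say that $\log|Df| \in L^1(\mu)$.

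\subsection{Smooth maps with flat tops}
Benedicks and Misiurewicz \cite{BM} found that, for a class of unimodal maps with non-recurrent critical point, Lebesgue-integrability of $\log|Df|$ decides whether there is an acip. Responding to a question of Thunberg \cite{Thunberg}, Dobbs showed that integrability remains necessary, however the critical points recur, if the exponent is to be positive.

\begin{thm}\label{thm:flat}
Let $\mu$ be an ergodic acip, with $\chi_\mu>0$, of a $C^{1+\epsilon}$ map $f : I \to I$. Then the support $X$ of $\mu$ is a finite union of intervals, the density of $\mu$ is bounded below by a positive constant almost everywhere on $X$, and
$$\int_X \log|Df(x)|\,dx > -\infty.$$
\end{thm}

For piecewise monotone maps this is Theorem~1 of \cite{Dobbs}. Monotonicity is used there to find a finite generating partition and in a covering lemma, and its removal is left open.

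\subsection{Maps with unbounded derivative}
Cusp maps and induced Markov maps are defined in Section~\ref{sec:def}. For piecewise monotone maps, the following is Theorem~5 of \cite{Dobbs}.

\begin{thm}\label{thm:equiv}
Let $\mu$ be an ergodic invariant probability measure of a cusp map $f$, with $0<\chi_\mu<\infty$. Then these conditions are equivalent:
\begin{enumerate}
\item $\mu$ is absolutely continuous;
\item $h_\mu = \chi_\mu$;
\item for some open interval $U$ and $\kappa>0$, one has $\mu(E) \geq \kappa|E|$ for all $E \subset U$;
\item some full expanding induced Markov map with integrable return time generates $\mu$.
\end{enumerate}
\end{thm}

The variant of this theorem in which positive entropy replaces the boundary condition on $Df$ needs just one further argument, given in Section~\ref{sec:pos}.

\subsection{On the method and its sources}
In \cite{Dobbs}, both theorems rest on Ledrappier's method. One constructs unstable manifolds, a finite generating partition and a Pesin partition of the natural extension, and proves a dynamical volume lemma. The entropy formula then identifies Rohlin's conditional measures, by an argument taken from \cite{Led}. The density bound and the Markov map are derived from these conditional measures. The related papers \cite{DobbsRat, DobbsEq} streamline the partition but keep this plan.

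Three short arguments take its place here.
\begin{itemize}
\item An integrable density is nearly constant on most small intervals. Pushing such intervals forward gives the lower bound directly (Proposition~\ref{prop:lower}). Thus Theorem~\ref{thm:flat} needs no entropy and no inducing.
\item The Markov map is built first, before anything is known about absolute continuity, as the projection of a \emph{first} return map in the natural extension (Proposition~\ref{prop:induce}). The formulae of Kac and Abramov then apply as they stand.
\item For the Markov map, the entropy formula gives a uniform bound on $\int \rho_n \log \rho_n$ for a sequence of approximate densities $\rho_n$, and absolute continuity follows (Section~\ref{sec:entropy}).
\end{itemize}
The only outside results used are textbook measure theory and ergodic theory.

Several ideas are borrowed. From \cite{Dobbs} we take the control of distortion on balls whose size depends on the derivative, the use of periodic orbits to find regularly returning intervals, the use of Kac's lemma in the natural extension, and the reduction of Theorem~\ref{thm:flat} to a density bound and a covering lemma. Our good intervals are a form of the hyperbolic times of Alves \cite{Alves} and Alves, Bonatti and Viana \cite{ABV}, who used them to bound densities from above. Inducing at such times is developed in \cite{Pin1, ADL}. The closest relative of Proposition~\ref{prop:induce} is Pinheiro's theory of coherent schedules and blocks \cite{Pin2}; Bruin \cite{Bruin} had earlier realised induced maps as first returns in the Hofbauer tower. The entropy argument is a variant of Bowen's proof of uniqueness of equilibrium states \cite{Bowen}. Lemma~\ref{lem:cover} is a measure-theoretic counterpart of the fact that mixing $C^1$ interval maps are locally eventually onto, see \cite[Chapter~2]{Ruette}. Finally, for $C^2$ endomorphisms, the entropy characterisation without any monotonicity is available through Ledrappier--Young theory \cite{QXZ}.

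\subsection{Structure of the paper}
Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:dist} we introduce good intervals and bound their distortion, and in Section~\ref{sec:branch} we show that they are plentiful. Theorem~\ref{thm:flat} is proved in Section~\ref{sec:ac}. The Markov map is constructed in Section~\ref{sec:markov} and Theorem~\ref{thm:equiv} is proved in Section~\ref{sec:entropy}. Section~\ref{sec:pos}, on which nothing else depends, treats the positive entropy variant.

\section{Definitions}\label{sec:def}
The two definitions in this section come from \cite{Dobbs}.

\begin{dfn}\label{dfn:cusp}
Let $I_j \subset I$ be finitely or countably many disjoint open intervals, and let $f : \bigcup_j I_j \to I$ map each $I_j$ onto its image as a $C^1$ diffeomorphism. Then $f$ is a \emph{cusp map} if $Df$ tends to $0$ or $\pm\infty$ at each end of each $I_j$, and there are $C,\epsilon>0$ such that, for $x,x'$ in the same $I_j$,
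\begin{align}
|Df(x) - Df(x')| &\leq C|x-x'|^\epsilon &&\text{if } |Df(x)|, |Df(x')| \leq 2, \label{eq:c1}\\
\left|\frac1{Df(x)} - \frac1{Df(x')}\right| &\leq C|x-x'|^\epsilon &&\text{if } |Df(x)|, |Df(x')| \geq \tfrac12. \label{eq:c2}
\end{align}
\end{dfn}
Invariant measures give full mass to the domain of $f$. Preimages under $f$ of Lebesgue null sets are null, so $f_*$ preserves absolute continuity.

\begin{dfn}\label{dfn:markov}
Let $U$ be an open interval in the domain of $f$ and let $U_i \subset U$ be disjoint open intervals. A map $\phi : \bigcup_i U_i \to U$ is an \emph{expanding induced Markov map} if there are $\lambda>1$ and $C_1,\epsilon>0$ such that, on each $U_i$, $\phi$ equals an iterate $f^{n_i}$, is a diffeomorphism onto $U$, and satisfies $|D\phi| \geq \lambda$ and
\begin{equation}\label{eq:markov}
\big|\log|D\phi(x)| - \log|D\phi(x')|\big| \leq C_1|\phi(x) - \phi(x')|^\epsilon.
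\end{equation}
It is \emph{full} if $|U \setminus \bigcup_i U_i| = 0$, and has \emph{integrable return time} if, in addition, $\sum_i n_i|U_i| < \infty$. It then \emph{generates} the probability measure proportional to
$$\sum_i \sum_{j=0}^{n_i-1} f^j_*(\nu_{|U_i}),$$
where $\nu$ is the acip of $\phi$ (which exists and is unique by the Folklore Theorem \cite{dMvS}).
\end{dfn}

\remark In the arXiv text of \cite{Dobbs}, (\ref{eq:markov}) is printed without logarithms. The logarithmic form is the one obtained there (from its Theorem~17), and the other would make the theorem false for $f(x) = 4x(1-x)$. Indeed, inverse branches $g$ of iterates of this map have Schwarzian derivative at least $\frac38$. So $u = |Dg|^{-1/2}$ satisfies $u'' \leq -\frac3{16}u$, and $\sup_U u/\inf_U u$ is bounded away from $1$. Without logarithms, (\ref{eq:markov}) would then bound $|D\phi|$. Hence $\phi$ would have finitely many branches and generate a bounded density, whereas the acip of $f$ has unbounded density.

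\section{Distortion estimates}\label{sec:dist}
Let $f$ be a cusp map. One function keeps track of critical points and poles alike: set
$$s := \min\left(|Df|, |Df|^{-1}\right)$$
on the domain of $f$, and $s := 0$ on the rest of $\arr$.

\begin{lem}\label{lem:holder}
For $x,x'$ in the same $I_j$,
\begin{align}
|s(x) - s(x')| &\leq C|x-x'|^\epsilon, \label{eq:s}\\
\big|\log|Df(x)| - \log|Df(x')|\big| &\leq \frac{2C|x-x'|^\epsilon}{\min(s(x),s(x'))}. \label{eq:log}
\end{align}
Moreover, (\ref{eq:s}) holds for all $x,x' \in \arr$.
\end{lem}
\beginpf
Put $\delta := C|x-x'|^\epsilon$. If $|Df(x)|$ and $|Df(x')|$ are both at most $1$ or both at least $1$, then (\ref{eq:c1}) or (\ref{eq:c2}) gives (\ref{eq:s}), and the left side of (\ref{eq:log}) is $|\log s(x) - \log s(x')| \leq \delta/\min(s(x),s(x'))$. Otherwise $|Df(z)| = 1$ for some $z$ between $x$ and $x'$. Applying the first case to $x,z$ and to $z,x'$ gives (\ref{eq:log}) and $s(x), s(x') \in [1-\delta,1]$. Finally, $s$ tends to $0$ at the ends of each $I_j$, so if no $I_j$ contains both points then $s(x),s(x') \in [0,\delta]$.
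\eprf

Fix $\lambda>1$ and $c>0$, to be chosen in the next section, and set $\theta := \lambda^{-\epsilon/2}$. Given an open interval $U \subset I$, let $m$ be normalised Lebesgue measure on $U$.

\begin{dfn}
An open interval $W$ is \emph{good of order $n \geq 0$} (for $U$) if $f^n$ maps $W$ diffeomorphically onto $U$ and, for $1 \leq k \leq n$,
$$|Df^k| \geq \lambda^k \quad\text{and}\quad s \geq c\theta^k \quad\text{on } f^{n-k}(W).$$
The union of all good intervals of order $n$ is denoted $G_n$; thus $G_0 = U$.
\end{dfn}
A good interval of order $n$ has length at most $\lambda^{-n}|U|$. It is a connected component of $f^{-n}(U)$, since $f^n$, if defined at one of its endpoints, sends that endpoint to $\partial U$. So distinct good intervals of the same order are disjoint.

\begin{lem}\label{lem:dist}
There are constants $C_1, K$ such that, for every good interval $W$ of any order $n$, all $x,x' \in W$ and all $E \subset U$,
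\begin{gather}
\big|\log|Df^n(x)| - \log|Df^n(x')|\big| \leq C_1|f^n(x) - f^n(x')|^\epsilon \leq \log K, \label{eq:dist}\\
K^{-1}m(E) \leq \frac{|W \cap f^{-n}(E)|}{|W|} \leq K m(E). \label{eq:ratio}
\end{gather}
\end{lem}
\beginpf
Let $d := |f^n(x) - f^n(x')|$. The points $f^{n-k}(x)$ and $f^{n-k}(x')$ are at most $\lambda^{-k}d$ apart. By (\ref{eq:log}), the values of $\log|Df|$ at these points differ by at most $2Cc^{-1}\theta^k d^\epsilon$. Summing over $k$ gives (\ref{eq:dist}), and a change of variables gives (\ref{eq:ratio}).
\eprf

\section{Inverse branches}\label{sec:branch}
Let $\mu$ be an ergodic invariant probability measure with $\chi := \chi_\mu \in (0,\infty)$, and take $\lambda := e^{\chi/3}$. Let $Y$ be the set of backward orbits $y = (y_0,y_1,\ldots)$, where $f(y_{k+1}) = y_k$, and write
$$\Pi y := y_0, \qquad Fy := (f(y_0), y_0, y_1, \ldots), \qquad F^{-1}y = (y_1,y_2,\ldots).$$
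There is a unique $F$-invariant probability measure $\omu$ with $\Pi_*\omu = \mu$. It is ergodic and has entropy $h_\mu$. This is the \emph{natural extension} \cite{Rohlin}.

\begin{prop}\label{prop:branch}
There are $c,r>0$ and $\Lambda \subset Y$ with $\omu(\Lambda)>0$ for which the following holds. If $y \in \Lambda$ and $U \ni y_0$ is an open interval with $|U|<r$, then $U$ lies in the domain of $f$ and $y_n \in G_n$ for every $n \geq 0$.
\end{prop}
\beginpf
For $c>0$ let
$$\Lambda_c := \{y : |Df^k(y_k)| \geq \lambda^{2k} \text{ and } s(y_k) \geq 2c\theta^k \text{ for all } k \geq 0\}.$$
By Birkhoff's theorem for $F^{-1}$, almost every $y$ satisfies $\frac1k\log|Df^k(y_k)| \to \chi$, and therefore also $\frac1k \log s(y_k) \to 0$. The sequence $t_k := \lambda^{-2k}|Df^k(y_k)|$ then tends to infinity, so it has a smallest term $t_j$. As
$$\lambda^{-2k}|Df^k(y_{j+k})| = t_{j+k}/t_j \geq 1$$
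for all $k \geq 0$, we have $F^{-j}y \in \Lambda_{1/l}$ for some integer $l \geq 1$. So the countably many sets $F^j\Lambda_{1/l}$ cover almost all of $Y$, and we can fix $c$ such that $\Lambda := \Lambda_c$ has positive measure.

Choose $r>0$ with $2Cr^\epsilon \leq c\min(1,\log\lambda)$. For $y \in \Lambda$ and $k \geq 0$, set
$$r_k := \frac{r\lambda^k}{|Df^k(y_k)|} \leq r\lambda^{-k}, \qquad B_k := (y_k - r_k, y_k + r_k).$$
Since $r_k^\epsilon \leq r^\epsilon\theta^{2k}$, inequality (\ref{eq:s}) gives $s \geq c\theta^k > 0$ on $B_k$, so $B_k$ lies in a single $I_j$. Then (\ref{eq:log}) gives, for $k \geq 1$,
\begin{equation}\label{eq:chain}
|Df| \geq \lambda^{-1}|Df(y_k)| = r_{k-1}/r_k \quad\text{on } B_k.
\end{equation}
Hence $f(B_k) \supset B_{k-1}$. So $W_0 := U \subset B_0$ pulls back diffeomorphically to intervals $W_k$ with $y_k \in W_k \subset B_k$ and $f(W_k) = W_{k-1}$. On $W_k$ we have $s \geq c\theta^k$ and $|Df^k| \geq r_0/r_k \geq \lambda^k$. Thus each $W_n$ is good of order $n$.
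\eprf

\section{Absolutely continuous measures}\label{sec:ac}

\begin{lem}\label{lem:average}
Let $\sigma$ be a finite absolutely continuous measure on $I$. For each $n$, let $E_n$ be a Borel set and let $\scrW_n$ be a family of disjoint open subintervals of $I$ of length at most $\delta_n$, where $\delta_n \to 0$. Then
$$\sum_{W \in \scrW_n} \sigma(W \cap E_n) = \sum_{W \in \scrW_n} \sigma(W)\frac{|W \cap E_n|}{|W|} + o(1).$$
\end{lem}
\beginpf
Let $\rho$ be the density of $\sigma$ and $\rho_W$ its mean on $W$. The error is at most $\sum_{W \in \scrW_n}\int_W |\rho - \rho_W|\,dx$. This expression is a seminorm in $\rho$, bounded by $2\|\rho\|_{L^1}$. It tends to zero when $\rho$ is continuous on $I$, and hence, by approximation, for every $\rho \in L^1$.
\eprf

\begin{prop}\label{prop:lower}
Let $\mu$ be an ergodic acip of a cusp map, with $0<\chi_\mu<\infty$. There are an open interval $U$ and $\kappa>0$ with $\mu(E) \geq \kappa|E|$ for all $E \subset U$.
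\end{prop}
\beginpf
Take an open interval $U$ with $|U|<r$ and $b := \omu(\Lambda \cap \Pi^{-1}U) > 0$. By Proposition~\ref{prop:branch} and invariance of $\omu$, we have $\mu(G_n) \geq b$ for all $n$. For $E \subset U$, apply Lemma~\ref{lem:average} and (\ref{eq:ratio}) to the good intervals of order $n$:
$$\mu(E) \geq \mu(G_n \cap f^{-n}(E)) \geq K^{-1}m(E)\,\mu(G_n) + o(1).$$
Letting $n \to \infty$ gives $\mu(E) \geq bK^{-1}m(E)$.
\eprf

For smooth maps, the next lemma spreads this bound over the support.

\begin{lem}\label{lem:cover}
Let $\mu$ be a non-atomic ergodic invariant probability measure of a $C^1$ map $f : I \to I$. If the support $X$ of $\mu$ contains an open interval $U$, then $X = \bigcup_{i<N} f^i(U)$ for some $N$.
\end{lem}
\beginpf
By recurrence, $f^n(U)$ meets $U$ for some $n \geq 1$. The sets $J_k := \bigcup_{i=0}^k f^{in}(U)$ therefore form an increasing sequence of intervals in $X$. Let $J$ be their union and $[p,q]$ its closure. Both are mapped into themselves by $f^n$. Thus $\mu_{|[p,q]}$ is $f^n$-invariant, and since its support is $[p,q]$, the map $f^n$ sends $[p,q]$ \emph{onto} itself. The set $\bigcup_{i<n} f^i([p,q]) \subset X$ is closed and forward-invariant and has positive measure, so it equals $X$ by ergodicity. It now suffices to show that $p,q \in J$, for then $[p,q] = J_k$ for some $k$.

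The set $Z := [p,q] \setminus J$ has at most two points, and surjectivity gives $Z \subset f^n(Z)$. So $f^n$ permutes $Z$, and $g := f^{2n}_{|[p,q]}$ fixes each point of $Z$. Suppose $p \in Z$, the case of $q$ being symmetric. Since $g(J) \subset J$, we have $g^{-1}(p) = \{p\}$.

If $Dg(p) = 0$, then $p$ attracts a set of positive measure, which contradicts recurrence as $\mu$ has no atoms. So $g$ is strictly increasing on some $[p,t_0]$, while $\min_{[t_0,q]} g > p$. For $t$ near $p$ it follows that $g^{-1}([p,g(t)]) = [p,t]$, whence $\mu([p,g(t)]) = \mu([p,t])$. As $[p,q] \subset X$, this forces $g(t) = t$. Thus a set of positive measure consists of periodic points, which is impossible for a non-atomic ergodic measure.
\eprf

\noindent\emph{Proof of Theorem \ref{thm:flat}:}
Extend $Df$ to a compactly supported H\"older function on $\arr$ and integrate. The resulting extension of $f$ is bounded, so it maps $[-R,R]$ into itself for all large $R$. Its restriction to $\{Df \neq 0\}$ is a cusp map. Since $Df$ is bounded and $\chi_\mu>0$, we have $\log|Df| \in L^1(\mu)$; in particular $\{Df \neq 0\}$ has full measure. So Proposition~\ref{prop:lower} bounds the density below on an open interval $U \subset X$.

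If the density is at least $\kappa$ on an interval $V$, then for $E \subset f(V)$,
$$|E| \leq \|Df\|_\infty\,|V \cap f^{-1}(E)| \leq \kappa^{-1}\|Df\|_\infty\,\mu(E).$$
Hence the density is bounded away from zero on each interval $f^i(U)$. By Lemma~\ref{lem:cover}, $X$ is the union of finitely many of these, so the density is at least some $\kappa'>0$ on $X$. Finally,
$$\kappa'\int_X \big|\log|Df|\big|\,dx \leq \int \big|\log|Df|\big|\,d\mu < \infty.$$
\eprf

\section{Induced Markov maps}\label{sec:markov}
We return to the setting of Section~\ref{sec:branch} and suppose that $\mu$ is non-atomic. It need not be absolutely continuous. An open interval $U$ is \emph{regularly returning} if the forward orbits of its endpoints, as far as they are defined, avoid $U$.

\begin{lem}\label{lem:nice}
There is a regularly returning interval $U$ such that $|U|<r$ and $\omu(\Lambda \cap \Pi^{-1}U)>0$.
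\end{lem}
\beginpf
The measure $\sigma := \Pi_*(\omu_{|\Lambda}) \leq \mu$ is non-zero and non-atomic. Any open interval $V$ with $|V|<r$ and $\sigma(V)>0$ contains a periodic point. Indeed, take a compact set $L \subset V$ with $\sigma(L)>0$. By recurrence, some $y \in \Lambda$ has $y_n \in L$ for $n=0$ and for infinitely many other $n$. For large such $n$, the good interval $W \ni y_n$ of order $n$ for $V$ has $\overline{W} \subset V = f^n(W)$, so $f^n$ has a fixed point in $W$.

Now take such a $V$ and cut it into three intervals of positive $\sigma$-measure. Pick periodic points $p<q$ in the outer two. Their orbits cut $(p,q)$ into finitely many regularly returning intervals, one of which has positive $\sigma$-measure.
\eprf

Fix this $U$. Its good intervals have three properties.
\begin{enumerate}
\item[(a)] If $W$ is good of order $n$, then $f^j(W)$ is good of order $n-j$ for $0 \leq j \leq n$.
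\item[(b)] If $W \subset U$ and $W'$ are good of orders $n$ and $n'$, then $W' \cap f^{-n'}(W)$ is good of order $n+n'$.
\item[(c)] If good intervals $W, W'$ of orders $n \leq n'$ meet, then $W' \subset W$. In particular, a good interval which meets $U$ lies in $U$.
\end{enumerate}
Property (a) is immediate, and (b) follows from the chain rule because $\theta^k$ decreases with $k$. Were (c) false, $W'$ would contain an endpoint $x$ of $W$. Then $f^n(x) \in \partial U$ and $f^{n'}(x) \in U$, which is excluded. From (b) and (c) we obtain
\begin{equation}\label{eq:concat}
G_k \cap f^{-k}(G_n) \subset G_{k+n}.
\end{equation}

For $x \in U$ let $\tau(x) := \inf\{n \geq 1 : x \in G_n\}$. If $\tau(x) = n<\infty$, then by (c) the good interval of order $n$ containing $x$ lies in $U$, and $\tau = n$ on all of it. So $\{\tau<\infty\}$ is a disjoint union of good intervals $U_i$, of orders $n_i = \tau_{|U_i}$. By (\ref{eq:dist}), $\phi := f^\tau$ is an expanding induced Markov map, though perhaps not a full one. Set
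$$A := \{y \in Y : y_n \in G_n \text{ for all } n \geq 0\}, \qquad a := \omu(A).$$
By Proposition~\ref{prop:branch}, $A$ contains $\Lambda \cap \Pi^{-1}U$, so $a>0$.

\begin{prop}\label{prop:induce}
The first return time of $y \in A$ to $A$ under $F$ is $\tau(y_0)$.
\end{prop}
\beginpf
We show, for $y \in A$ and $n \geq 1$, that
$$F^n y = (f^n(y_0), \ldots, f(y_0), y_0, y_1, \ldots)$$
belongs to $A$ if and only if $y_0 \in G_n$. The condition is necessary, since $y_0$ is the coordinate of index $n$. Conversely, suppose $y_0 \in G_n$. Then $f^j(y_0) \in G_{n-j}$ for $0 \leq j \leq n$ by (a), and $y_k \in G_{n+k}$ for $k \geq 0$ by (\ref{eq:concat}).
\eprf

The first return map $F_A$ thus satisfies $\Pi \circ F_A = \phi \circ \Pi$. It is invertible modulo null sets and preserves $a^{-1}\omu_{|A}$, so
$$\nu := a^{-1}\Pi_*(\omu_{|A}) \leq a^{-1}\mu$$
is a $\phi$-invariant probability measure on $\bigcup_i U_i$. Put $A_i := A \cap \Pi^{-1}U_i$. Since $F$ is invertible and ergodic, the sets $F^j A_i$ with $0 \leq j<n_i$ partition $Y$ modulo a null set (Kac's tower). Projecting,
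\begin{equation}\label{eq:kac}
\mu = a\sum_i\sum_{j=0}^{n_i-1} f^j_*(\nu_{|U_i}).
\end{equation}
Integrating the functions $1$ and $\log|Df|$ against (\ref{eq:kac}) gives
\begin{equation}\label{eq:integrals}
\int \tau\,d\nu = \frac1a, \qquad \int \log|D\phi|\,d\nu = \frac{\chi}{a}.
\end{equation}

\section{The entropy formula}\label{sec:entropy}
We keep the notation of Section~\ref{sec:markov} and use two classical facts about an invertible ergodic transformation $T$ of a standard probability space (see \cite[Chapter~4]{Down}).
\begin{itemize}
\item \emph{Abramov's formula.} The first return map to a set of measure $a>0$ has entropy $h(T)/a$ with respect to the normalised measure.
\item \emph{The Kolmogorov--Sinai theorem.} If $\scrQ$ is a countable partition of finite entropy whose two-sided itineraries separate the points of a set of full measure, then $h(T)$ is both the limit and the infimum of $\frac1n H(\bigvee_{k=0}^{n-1}T^{-k}\scrQ)$.
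\end{itemize}

Let $\scrP_n$ be the family of domains of the branches of $\phi^n$; together they carry $\nu$. By (b), each $P \in \scrP_n$ is good of some order $k \geq n$, with $\phi^n = f^k$ on $P$. Define a probability density $\rho_n$ with respect to $m$ by $\rho_n := \nu(P)/m(P)$ on each $P \in \scrP_n$ and $\rho_n := 0$ elsewhere. Set
$$H_n := -\sum_{P \in \scrP_n} \nu(P)\log\nu(P), \qquad R_n := \int \rho_n\log\rho_n\,dm.$$

\begin{lem}\label{lem:entropy}
The numbers $H_n$ and $R_n$ are finite, and
\begin{equation}\label{eq:entropy}
\left|H_n + R_n - \frac{n\chi}{a}\right| \leq \log K, \qquad \frac{h_\mu}{a} = \lim_{n\to\infty}\frac{H_n}{n} = \inf_n \frac{H_n}{n}.
\end{equation}
\end{lem}
\beginpf
We have $H_n \geq 0$ and, since $t\log t \geq -1$, also $R_n \geq -1$. Adding term by term,
$$H_n + R_n = -\sum_{P \in \scrP_n} \nu(P)\log m(P).$$
By (\ref{eq:dist}) and the mean value theorem, $\log|D\phi^n|$ is within $\log K$ of $-\log m(P)$ on $P$. Its integral against $\nu$ is $n\chi/a$, by (\ref{eq:integrals}). This proves the inequality, and finiteness follows.

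The partition $\scrQ := \{A_i\}$ of $A$ satisfies $H(\bigvee_{k=0}^{n-1}F_A^{-k}\scrQ) = H_n$. Since elements of $\scrP_n$ have length at most $\lambda^{-n}|U|$, the two-sided itinerary of $y$ determines $\Pi F_A^{-k}y$ for each $k \geq 0$. This point is the coordinate $y_{N_k}$, where $N_k \geq k$ is a sum of return times which can also be read from the itinerary. So the itinerary determines $y$, and the two classical facts give the formula for $h_\mu/a$.
\eprf

\noindent\emph{Proof of Theorem \ref{thm:equiv}:}
The implication $1 \Rightarrow 3$ is Proposition~\ref{prop:lower}, and $4 \Rightarrow 1$ holds because $f_*$ preserves absolute continuity.

$3 \Rightarrow 1$. If $|E| = 0$, then $E' := \bigcup_{n \geq 0} f^{-n}(E)$ is Lebesgue null too, so $\mu(U \setminus E')>0$. As $f^{-1}(E') \subset E'$, ergodicity gives $\mu(E') = 0$.

If $\mu$ has an atom, it lives on a periodic orbit. Then conditions 1 and 2 fail, and hence so do all four. We may therefore suppose $\mu$ non-atomic and use the $U$, $\phi$ and $\nu$ of Section~\ref{sec:markov}.

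$1 \Rightarrow 4$ and $1 \Rightarrow 2$. The measure $\nu \leq a^{-1}\mu$ is absolutely continuous. For $E \subset U$, invariance and Lemma~\ref{lem:average} give
$$\nu(E) = \sum_{P \in \scrP_n} \nu(P \cap \phi^{-n}(E)) = \sum_{P \in \scrP_n} \nu(P)\frac{|P \cap \phi^{-n}(E)|}{|P|} + o(1),$$
so $K^{-1}m \leq \nu \leq Km$ by (\ref{eq:ratio}). Hence $\int \tau\,dm \leq K/a$, so $\phi$ is full and has integrable return time. Its acip is $\nu$, and it generates $\mu$ by (\ref{eq:kac}). Moreover $\rho_n \leq K$, so $-1 \leq R_n \leq \log K$. Dividing the inequality in (\ref{eq:entropy}) by $n$ and letting $n \to \infty$ yields $h_\mu = \chi$.

$2 \Rightarrow 1$. By (\ref{eq:entropy}), $H_n \geq nh_\mu/a = n\chi/a$, and so $R_n \leq \log K$ for every $n$. Let $M>1$ and let $E \subset U$ be open. Splitting $E$ according to whether $\rho_n \leq M$, and using $t\log t \geq -1$ again,
$$\int_E \rho_n\,dm \leq M\,m(E) + \frac{1+\log K}{\log M}.$$
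The probability measures $\rho_n m$ and $\nu$ give the same mass to each element of $\scrP_n$, and these elements shrink uniformly, so $\rho_n m \to \nu$ weakly. As $E$ is open, $\nu(E)$ obeys the same bound. A Lebesgue null subset of $U$ lies in open sets $E$ with $m(E)$ arbitrarily small, so its $\nu$-measure is at most $(1+\log K)/\log M$ for every $M$, and is therefore zero. Thus $\nu$ is absolutely continuous and, by (\ref{eq:kac}), so is $\mu$.
\eprf

\section{Positive entropy}\label{sec:pos}
The next result is part of Theorem~7 of \cite{Dobbs}, where it is obtained by lifting to Hofbauer's tower \cite{Hofbauer}. The tower can be avoided.

\begin{thm}
Let $f$ be as in Definition~\ref{dfn:cusp}, with finitely many intervals $I_j$ but with no condition on the limits of $Df$ at their ends. If $\mu$ is an ergodic invariant probability measure with $h_\mu>0$ and $0<\chi_\mu<\infty$, then the four conditions of Theorem~\ref{thm:equiv} are equivalent.
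\end{thm}
\beginpf
The limits of $Df$ entered only in the last sentence of Lemma~\ref{lem:holder}, which served only to construct the intervals $W_k \subset B_k$ in Proposition~\ref{prop:branch}. We construct them differently.

Write $I(x)$ for the $I_j$ containing $x$. Let $\xi(y)$ be the set of points $y'_0$, where $y' \in Y$ and $y'_k \in I(y_k)$ for all $k \geq 1$. It is a decreasing intersection of open intervals containing $y_0$, the $n$th of which depends only on $I(y_1),\ldots,I(y_n)$. So it is an interval, possibly degenerate, with measurable endpoints. Since $\xi(Fy) = f(\xi(y) \cap I(y_0))$, the set of $y$ for which $y_0$ is an endpoint of $\xi(y)$ is invariant, and has measure $0$ or $1$.

Suppose it has measure $1$. Label each $y$ by $I(y_0)$ and by whether $y_0 = \inf\xi(y)$. The labels of $y, F^{-1}y, F^{-2}y, \ldots$ then determine each $\xi(F^{-k}y)$, hence each $y_k$. So $F^{-1}$ has a finite one-sided generator. An invertible transformation with such a generator has zero entropy \cite[Corollary~4.18.1]{Walters}, contrary to hypothesis.

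Thus $y_0$ is almost surely interior to $\xi(y)$. Shrinking $r$ and $\Lambda$, we may assume that $B_0 \subset \xi(y) \cap I(y_0)$ for all $y \in \Lambda$. Then $W_0 = U$ pulls back diffeomorphically to intervals $W_k$ with $y_k \in W_k \subset I(y_k)$. The bound $s \geq c\theta^k$ and inequality (\ref{eq:chain}) still hold on $B_k \cap I(y_k)$. If $W_k$ contained an endpoint of $B_k$, then by (\ref{eq:chain}) the interval $W_{k-1}$ would contain a point outside $B_{k-1}$. By induction $W_k \subset B_k$ for all $k$, and the rest of the proof is unchanged.
\eprf

\end{document}
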